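# Certifying topological features without a confidence band

Claude

*Autonomous unpublished manuscript*

**Abstract.** Features in the persistence diagram of a density are usually declared significant by combining a uniform confidence band with the stability theorem. We show that this can lose a power of the sample size, and we determine what the best method can do. Consider densities in dimension $D\ge2$ that lie in a Besov ball with smoothness $s$ and integrability $p$. Features of homological degree $k$ can be certified if and only if $sp>\max(k,D-1-k)$, although no shrinking band exists when $sp<D$. We construct a finite-sample lower confidence bound for all persistent Betti numbers. Up to logarithmic factors, it has optimal power against faint features and, when $s-D/p<2$, optimal accuracy at every positive Morse density inside the class. The rates depend on $k$, and they improve further exactly when $D=2k+1$. The main tool is a stability theorem that does not require uniform closeness.

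*Keywords:* persistent homology, confidence sets, minimax rates, density estimation.

## 1. Introduction

Topological data analysis looks for clusters, loops and voids in data. For a sample from a density $f$, persistent homology follows these features through the upper level sets $\{f\ge a\}$ as $a$ decreases. Each feature is born at one level and dies at a lower one, and these pairs of levels form the *persistence diagram*. An estimated diagram also contains features caused by sampling error, so one needs a rule for deciding which features are real.

Fasy et al. (2014) gave such a rule: put a uniform confidence band of half-width $\delta$ around a density estimate, and keep the features whose lifetime exceeds $2\delta$. They applied it to a smoothed version of $f$. Among their open questions were the power of such rules, minimax bounds, and the choice of bandwidth. We study these questions for the features of $f$ itself.

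A band asks for more than topology needs. A feature of degree $k$ in dimension $D$ is witnessed by a $k$-dimensional cycle along which $f$ is high, linked with a $(D-1-k)$-dimensional cycle along which $f$ is low. It is enough to control $f$ on these two cycles, and they can be moved to avoid places where $f$ is rough. The relevant dimension is therefore

$$\kappa=\max(k,\;D-1-k).$$

### Goals

Our first goal is a stability theorem that uses this freedom (Theorem 3). Our second is to find the limits of inference over a Besov ball with parameters $(s,p)$. Put

$$t=s-\kappa/p,\qquad \nu=(D/2-\kappa)_+=\begin{cases}1/2,&D=2k+1,\\0,&\text{otherwise.}\end{cases}$$

We prove the following, with rates up to logarithmic factors.

- If $t>0$, every feature can eventually be certified. If $t\le0$, none can (Theorem 6).
- When $s-D/p<2$, we find the optimal accuracy of confidence limits for the points of the diagram of a Morse density (Theorem 7).
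- The faintest feature of fixed shape that can be certified has lifetime $n^{-t/(2t+D-\nu)}$ (Theorem 8).

One procedure attains all the upper bounds. Its rates beat those of any band by a power of $n$, unless $p=\infty$ and $D\ne2k+1$.

### Related work

The stability theorem is due to Cohen-Steiner, Edelsbrunner and Harer (2007). Bubenik et al. (2010) showed that, for Hölder regression functions, the minimax rate for the diagram in bottleneck distance is the sup-norm rate. Chazal et al. (2018) gave a bootstrap for the bottleneck distance, with a smoothed Morse function as the target. Bobrowski, Mukherjee and Taylor (2017) and Henneuse (2024) estimate homology from maps between nested sets, and the latter uses thickened sets to handle discontinuous signals. Our thick features are a construction of the same kind.

One-sided inference for the number of modes goes back to Donoho (1988); see also Dümbgen and Walther (2008). That theory is one-dimensional, and there no smoothness is needed. Uniform bands cannot adapt to smoothness [Low (1997), Genovese and Wasserman (2008)], while $L_2$ balls partly can [Robins and van der Vaart (2006)]. The gain when $D=2k+1$ comes from a local version of the $L_2$ method. To our knowledge, neither the threshold $sp=\kappa$ nor the dependence of the rates on $k$ has appeared before.

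Our proofs borrow several ideas. Choosing a good skeleton by averaging is due to Federer and Fleming (1960), and White (1988) used it for the homotopy classes of Sobolev maps. The lower bounds use the second moment method [Ingster and Suslina (2003)]. They hide a random surface in the noise, much as Arias-Castro et al. (2008) hide an unpredictable path. The overlap of two surfaces is bounded by local nondeterminism [Berman (1973)].

### Outline

Section 2 defines thick features and states the stability theorem. Section 3 gives the model, and Section 4 the method and main results. Section 5 works out the rates in three dimensions. All proofs are in Section 6, and Section 7 lists open questions.

### Notation

We work on the torus $\mathbb T=\mathbb R^D/\mathbb Z^D$ with $D\ge2$. This covers compactly supported densities on $\mathbb R^D$ after rescaling. The degree $k\in\{0,\dots,D-1\}$ is fixed. With closed balls $B(x,r)$, write

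$$A\oplus r=\bigcup_{x\in A}B(x,r),\qquad A\ominus r=\{x:B(x,r)\subset A\}.$$

A number is *dyadic* if it equals $2^{-j}$ for an integer $j\ge0$, and dyadic cubes are half-open. Smooth means $C^\infty$. The letter $C$ denotes constants that never depend on $n$ or on a resolution parameter. Probabilities are inner probabilities if measurability fails.

## 2. Persistent homology and thick features

### 2.1. Persistent homology

We use singular homology with coefficients in a field; see Edelsbrunner and Harer (2010) for background. For $A\subset\mathbb T$, let $K(A)$ be the kernel of $H_k(A)\to H_k(\mathbb T)$. Passing to this kernel discards the classes that never die. For $A\subset B$, let $\operatorname{rk}(A,B)$ be the rank of $K(A)\to K(B)$. This rank cannot increase when $A$ shrinks or $B$ grows.

**Definition 1.** For a continuous function $u$, levels $a>b$ and $r>0$, set

$$\beta_u(a,b)=\operatorname{rk}\big(\{u\ge a\},\{u\ge b\}\big),\qquad \beta^r_u(a,b)=\operatorname{rk}\big(\{u\ge a\}\ominus r,\;\{u\ge b\}\oplus r\big).$$

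The *persistent Betti number* $\beta_u(a,b)$ counts the points of the degree $k$ diagram that are born by level $a$ and die, at a finite level, below $b$. We say that $\beta_u^r$ counts the *$r$-thick* features. It is the rank function of the image persistence between the moving minimum and the moving maximum of $u$ [Cohen-Steiner et al. (2009)].

Inclusions of level sets give the classical form of stability. If $\|u-v\|_\infty\le\delta$, then

$$\beta_v(a,b)\ge\beta_u(a+\delta,b-\delta),\qquad \beta^r_v(a,b)\ge\beta^r_u(a+\delta,b-\delta).\tag{1}$$

Every feature becomes thick if its levels are moved slightly.

**Lemma 2.** *We have $\beta_u^r(a,b)\ge\beta_u(a+\gamma,b-\gamma)$ for all $a>b$ in either of the following cases:*

1. *$|u(x)-u(y)|\le\gamma$ whenever $|x-y|\le r$;*
2. *$u$ is $C^2$, its Hessian has operator norm at most $\Lambda/2$, and $\gamma=\Lambda r^2>0$.*

### 2.2. Stability

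Fix $s>0$ and an integer $N>\max(s,D)$. Let $\psi_\lambda$, for $\lambda\in\Lambda_l$ and $l\ge0$, be periodized tensor Daubechies wavelets of class $C^N$ with $N$ vanishing moments. We normalize them so that the functions $2^{lD/2}\psi_\lambda$ and the constant $1$ form an orthonormal basis. Each $\lambda\in\Lambda_l$ has a location $x_\lambda\in2^{-l}\mathbb Z^D/\mathbb Z^D$, and each location carries $2^D-1$ indices. Put

$$\theta_\lambda(u)=2^{lD}\!\int u\psi_\lambda,\qquad S_mu=\int u+\sum_{l<m}\sum_{\lambda\in\Lambda_l}\theta_\lambda(u)\psi_\lambda,$$

$$|u|_{l,q}=\Big(2^{-lD}\sum_{\lambda\in\Lambda_l}|\theta_\lambda(u)|^q\Big)^{1/q},\qquad \|u\|_{s,p}=\sup_l2^{ls}|u|_{l,p}.$$

As usual, $q=\infty$ means a maximum. We use three standard facts [Giné and Nickl (2016), Chapter 4].

- **(W1)** $|\psi_\lambda|\le C$, and $\psi_\lambda$ is supported within distance $C2^{-l}$ of $x_\lambda$.
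- **(W2)** $S_mu\to u$ uniformly if $u$ is continuous.
- **(W3)** $|u|_{l,q}\le C2^{-lj}\|\nabla^ju\|_q$ for $0\le j\le N$ and $1\le q\le\infty$.

For dyadic $r$, with $Q$ ranging over the dyadic cubes of side $r$, define

$$[u]_{l,r}=\inf_{1\le q\le\infty}\;\max_Q\Big((2^lr)^{\kappa-D}\sum_{\lambda\in\Lambda_l,\;x_\lambda\in Q}|\theta_\lambda(u)|^q\Big)^{1/q}.\tag{2}$$

Taking $q=p$ gives

$$[u]_{l,r}\le\|u\|_{s,p}\,2^{-lt}\,r^{-(D-\kappa)/p}.\tag{3}$$

**Theorem 3 (Stability of thick features).** *There is a constant $C_0$, depending only on $D$ and the wavelets, with the following property. Let $u,v$ be continuous, let $m\ge0$, let $r$ be dyadic, and suppose that*

$$\delta\ge\|S_m(u-v)\|_\infty+C_0\sum_{l\ge m}[u-v]_{l,r}.$$

*Then $\beta_v(a,b)\ge\beta_u^r(a+\delta,b-\delta)$ for all $a>b$.*

By (3), when $sp>\kappa$ a perturbation that is small in Besov norm cannot destroy a thick feature. The perturbation may be arbitrarily large in the sup norm if $sp<D$.

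## 3. Statistical model

We observe independent points $X_1,\dots,X_n$, $n\ge3$, with density $f$ on $\mathbb T$. Fix $1\le p\le\infty$, $L>0$, $F>1$ and $\alpha\in(0,1)$.

**Assumption A1.** The density $f$ is continuous, $f\le F$ and $\|f\|_{s,p}\le L$.

Let $\mathcal F$ be the class of these densities. It is a Hölder ball when $p=\infty$ and $s$ is not an integer. For finite $p$ it contains a Sobolev ball and allows the smoothness to vary in space. We call $f$ *regular* if it is smooth and strictly positive, with $\max f<F$ and $\|f\|_{s,p}<L$.

**Definition 4.** An *honest bound* is a data-dependent, possibly randomized, function $\tilde\beta$ such that

$$\mathbb P_f\big(\tilde\beta(a,b)\le\beta_f(a,b)\text{ for all }a>b\big)\ge1-\alpha\qquad\text{for every }f\in\mathcal F.$$

A feature is *certified* at $(a,b)$ when $\tilde\beta(a,b)\ge1$. The diagrams whose persistent Betti numbers dominate $\tilde\beta$ form a $1-\alpha$ confidence set. Conversely, any confidence set for the diagram gives an honest bound, by minimizing the persistent Betti numbers over the set. Our lower bounds therefore apply to confidence sets of every shape.

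**Remark (Bands).** Put $s_0=s-D/p$. A regular density remains in $\mathcal F$ if we add a mean-zero bump of width $h$ and height a small multiple of $\min(1,h^{s_0})$. For $s_0>0$ the bump is undetectable when $nh^{2s_0+D}$ is small. An honest uniform band thus has width at least of order

$$n^{-s_0/(2s_0+D)},\tag{4}$$

even at regular densities. If $s_0<0$, its width does not tend to zero.

## 4. Confidence sets

### 4.1. The method

Assume $t>0$. Let $J=\lfloor\log_2n\rfloor$ and $\ell=\log(n/\alpha)$. For $0\le m\le J$, let $\hat f_m$ be the wavelet estimator obtained from $S_mf$ by replacing each coefficient by its empirical version. Set

$$e_m=C_1\big\{(F2^{mD}\ell/n)^{1/2}+2^{mD}\ell/n\big\},$$

where $C_1$ is a large constant depending only on $D$ and the wavelets.

We also estimate the energy at the scales that $\hat f_m$ omits. Let $r\ge2^{-J}$ be dyadic, let $l\le J$ satisfy $2^lr\ge1$, and let $Q$ be a dyadic cube of side $r$. The local energy is

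$$V_{l,Q}=\sum_{\lambda\in\Lambda_l,\;x_\lambda\in Q}\theta_\lambda(f)^2.$$

Split the sample into $B=\lceil8\log(2(J+1)^2n^D/\alpha)\rceil$ blocks of size $n'=\lfloor n/B\rfloor$. In each block, average $2^{2lD}\sum_{x_\lambda\in Q}\psi_\lambda(X_i)\psi_\lambda(X_j)$ over the pairs $i\ne j$. Let $\hat V_{l,Q}$ be a median of these averages, and put

$$v_{l,r}=\frac{12F\,2^{lD}\{(2^D-1)(2^lr)^D\}^{1/2}}{n'},\qquad \bar V_{l,Q}=2(\hat V_{l,Q}+v_{l,r})_+.$$

For all other $l$, and whenever $n'<2$, set $\bar V_{l,Q}=\infty$. Define

$$w_{l,r}=\min\Big\{L2^{-lt}r^{-(D-\kappa)/p},\;\max_Q\big((2^lr)^{\kappa-D}\bar V_{l,Q}\big)^{1/2}\Big\},\qquad \delta_{m,r}=e_m+C_0\sum_{l\ge m}w_{l,r}.$$

Our bound is

$$\hat\beta(a,b)=\max_{m,r}\;\beta^r_{\hat f_m}\big(a+\delta_{m,r},\;b-\delta_{m,r}\big),\tag{5}$$

where $0\le m\le J$ and $r\ge 2^{-J}$ is dyadic. In words, we keep the $r$-thick features of $\hat f_m$ whose lifetime exceeds $2\delta_{m,r}$. All bandwidths and thicknesses are used together, so none has to be chosen.

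**Theorem 5.** *If $t>0$, then $\hat\beta$ is an honest bound for every $n\ge3$.*

### 4.2. When inference is possible

**Theorem 6.**

1. *Suppose $sp>\kappa$. Let $f\in\mathcal F$ and $\gamma>0$. For all large $n$, with probability at least $1-\alpha$,*
$$\beta_f(a+\gamma,b-\gamma)\le\hat\beta(a,b)\le\beta_f(a,b)\qquad\text{for all }a>b.$$
2. *Suppose $sp\le\kappa$. For every $n$, every honest bound $\tilde\beta$, every regular $f$ and all $a>b$,*
$$\mathbb P_f\big(\tilde\beta(a,b)\ge1\big)\le\alpha.$$

In the second case, no amount of data gives more power than the level of the test.

### 4.3. Confidence limits for the points of the diagram

Put $c=4s+D+2$ and

$$\tau=\frac{t}{1+(D-\kappa)/(2p)},\qquad \delta_n=n^{-\tau/\{(2+\nu/2)\tau+D-\nu\}}.$$

The number $\tau$ is a weighted average of $s_0$ and $2$, with weights proportional to $2p$ and $D-\kappa$. In particular, $\tau<2$ when $s_0<2$.

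**Theorem 7.** *Suppose $t>0$ and $s-D/p<2$.*

1. *Let $f\in\mathcal F$ be of class $C^N$. There is a constant $C$ such that, for all large $n$, with probability at least $1-\alpha$,*
$$\beta_f(a+C\delta_n\log n,\;b-C\delta_n\log n)\le\hat\beta(a,b)\le\beta_f(a,b)\qquad\text{for all }a>b.$$
2. *Let $f$ be a regular Morse density whose critical points have distinct values. Let its degree $k$ diagram have a point with birth $v_1$ and finite death $v_0$. Put $\varepsilon=\delta_n(\log n)^{-c}$. For every sequence of honest bounds,*
$$\limsup_{n\to\infty}\mathbb P_f\big(\tilde\beta(v_1-\varepsilon,v_0+\varepsilon)\ge\beta_f(v_1-\varepsilon,v_0+\varepsilon)\big)\le\alpha.$$

So $\hat\beta$ certifies the whole diagram up to an error of $C\delta_n\log n$. No honest method can do appreciably better for any one point of any such density.

### 4.4. Power

Let $g$ be a smooth function with $\int g=0$. The density $1+\varepsilon g$ has the features of $g$, with lifetimes multiplied by $\varepsilon$. Put

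$$\varepsilon_n=n^{-t/(2t+D-\nu)}.$$

**Theorem 8.** *Suppose $t>0$. Fix $g$ and $a>b$, and let $f=1+\varepsilon g$, where $\varepsilon>0$ tends to $0$ as $n\to\infty$.*

1. *If $\varepsilon\ge\varepsilon_n(\log n)^c$, then for every $\gamma>0$ and all large $n$,*
$$\mathbb P_f\big(\hat\beta(1+\varepsilon a,1+\varepsilon b)\ge\beta_g(a+\gamma,b-\gamma)\big)\ge1-\alpha.$$
2. *If $\varepsilon\le\varepsilon_n(\log n)^{-c}$, then for every sequence of honest bounds,*
$$\limsup_{n\to\infty}\mathbb P_f\big(\tilde\beta(1+\varepsilon a,1+\varepsilon b)\ge1\big)\le\alpha.$$

**Remarks.** The role of $\nu$ has a geometric explanation. The cheapest way to destroy a feature is to alter $f$ along a surface of dimension $D-\kappa$. A thin random surface can be hidden when its dimension is at most $D/2$, because two independent copies barely overlap. A surface of larger dimension is exposed by its energy. Its dimension exceeds $D/2$ only when $D=2k+1$.

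Thick features can also be certified uniformly over rough densities. Take $2^m\asymp n^{1/(2t+D)}$, and minimize $\beta_{f'}$ over all $f'\in\mathcal F$ with $\|S_mf'-\hat f_m\|_\infty\le e_m$. This is an honest bound. Theorem 3, applied to $f$ and $f'$, shows that with probability at least $1-\alpha$ it dominates $\beta_f^r(a+\delta,b-\delta)$, where $\delta=2e_m+C2^{-mt}r^{-(D-\kappa)/p}$. For fixed $r$ and $D\ne2k+1$, this is again $\varepsilon_n$ up to a logarithm.

## 5. Examples

Take $D=3$. Clusters ($k=0$) and voids ($k=2$) have $\kappa=2$, while loops ($k=1$) have $\kappa=1$. The table gives the exponent $x$ in the rate $n^{-x}$.

| $(s,p)$ | Band (4) | Clusters, voids: $\delta_n$ | Clusters, voids: $\varepsilon_n$ | Loops: $\delta_n$ | Loops: $\varepsilon_n$ |
|---|---|---|---|---|---|
| $(1,\infty)$ | $1/5$ | $1/5$ | $1/5$ | $4/19$ | $2/9$ |
| $(2,2)$ | $1/8$ | $4/23$ | $1/5$ | $4/19$ | $3/11$ |
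| $(1,2)$ | impossible | impossible | impossible | $4/39$ | $1/7$ |

In the first row, essentially the Lipschitz class, a band is optimal for clusters and voids but not for loops. In the second row it is suboptimal in every degree. The third row corresponds to one derivative in $L_2$. There loops can be certified at a polynomial rate, while clusters and voids cannot be certified at all.

## 6. Proofs

We use two standard results.

**(T)** Let $\mathcal G$ be a cubical grid on $\mathbb T$ with mesh $\rho\le1/4$, and let $\mathcal G^*$ be its translate by $(\rho/2,\dots,\rho/2)$. Each $j$-cell $\sigma$ of either grid has a dual $(D-j)$-cell $\sigma^*$ in the other, with the same center. If $Y$ is a subcomplex of one grid, then $\mathbb T\setminus Y$ deformation retracts onto the subcomplex of the other formed by the cells $\sigma$ with $\sigma^*\not\subset Y$. No point moves farther than $\rho\sqrt D$. This is Lemma 70.1 of Munkres (1984), applied to the barycentric subdivision.

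**(L)** Suppose that each of finitely many events has probability at most $1/(e(d+1))$ and is mutually independent of all but $d$ of the others. Then with positive probability none occurs. This is the Lovász local lemma [Alon and Spencer (2016), Chapter 5].

Fix a smooth $\varphi:\mathbb R^D\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]^D$ and is supported in $(-1,1)^D$. For dyadic $\rho\le1/4$, define the random vector field

$$\Phi_\rho(x)=\rho\sum_{y\in\rho\mathbb Z^D/\mathbb Z^D}\omega_y\,\varphi\big((x-y)/\rho\big),$$

where the $\omega_y$ are independent and uniform on $[-1,1]^D$. It has two properties.

- **(R1)** $\|\nabla^j\Phi_\rho\|_\infty\le C_j\rho^{1-j}$.
- **(R2)** Let $y$ be a lattice point nearest to $x$. Given the other coefficients, $\Phi_\rho(x)$ is uniform on a cube of side $2\rho$. The coefficient $\omega_y$ affects only points within sup-distance $3\rho/2$ of $x$.

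If a vector field $\Phi$ is $\frac12$-Lipschitz, then $\mathrm{id}+\Phi$ is a homeomorphism of $\mathbb T$ with a $2$-Lipschitz inverse.

### 6.1. Stability

**Proof of Lemma 2.** In the first case, $\{u\ge a+\gamma\}\subset\{u\ge a\}\ominus r$ and $\{u\ge b\}\oplus r\subset\{u\ge b-\gamma\}$.

In the second case, let $P(x)=x+\nabla u(x)/\Lambda$ and $d=|\nabla u(x)|$. By Taylor's formula, $u\ge u(x)$ on the segment from $x$ to $P(x)$. It also gives

$$u(z)\ge u(x)+\frac{d^2}{2\Lambda}-dr-\frac{\Lambda r^2}2\ge u(x)-\gamma\qquad\text{if }|z-P(x)|\le r,$$

$$u(P(x))\ge u(z)+\frac{3d^2}{4\Lambda}-dr-\frac{\Lambda r^2}4\ge u(z)-\gamma\qquad\text{if }|z-x|\le r.$$

Thus $P$ maps $\{u\ge a+\gamma\}$ into $\{u\ge a\}\ominus r$, and it maps $\{u\ge b\}\oplus r$ into $\{u\ge b-\gamma\}$. Since $P$ is homotopic to the identity of $\mathbb T$, it respects the kernels $K$. The composite $P\circ P:\{u\ge a+\gamma\}\to\{u\ge b-\gamma\}$ is homotopic to the inclusion. It factors through the map that defines $\beta_u^r(a,b)$, which proves the claim. ∎

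**Proof of Theorem 3.**

*Step 1: a skeleton on which $u$ and $v$ are close.* Let $\rho$ be the largest dyadic number not exceeding $r/(4\sqrt D)$, and let $\mathcal G$ have vertices $\rho\mathbb Z^D$. Let $X_0$ be the union of the $k$-skeleton of $\mathcal G$ and the $(D-1-k)$-skeleton of $\mathcal G^*$. Every point of $X_0$ has at least $D-\kappa$ coordinates in $(\rho/2)\mathbb Z$.

Choose $c_0=c_0(D)>0$ so that $c_0\Phi_\rho$ is $\frac12$-Lipschitz. Put $\Psi=\mathrm{id}+c_0\Phi_\rho$ and $X=\Psi^{-1}(X_0)$. If $X$ meets the support of $\psi_\lambda$, with $\lambda\in\Lambda_l$, then at least $D-\kappa$ coordinates of $\Psi(x_\lambda)$ lie within $C2^{-l}$ of $(\rho/2)\mathbb Z$. By (R2),

$$\mathbb P(X\text{ meets }\operatorname{supp}\psi_\lambda)\le C(2^lr)^{\kappa-D}.\tag{6}$$

For a dyadic cube $Q$ of side $r$, let $Y_{l,Q}$ be the largest $|\theta_\lambda(u-v)|$ among the $\lambda\in\Lambda_l$ whose support meets $X\cap Q$, or $0$ if there are none. We claim that

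$$\mathbb EY_{l,Q}\le C[u-v]_{l,r}.$$

Suppose first that $2^lr\ge1$ and $q<\infty$. The relevant locations $x_\lambda$ lie in a bounded number of dyadic cubes of side $r$. Bound $Y_{l,Q}^q$ by the sum of $q$th powers, and apply (6) and Jensen's inequality. This bounds $\mathbb EY_{l,Q}$ by $C$ times the expression in (2), with $C$ independent of $q$. If $2^lr<1$ or $q=\infty$, that expression already dominates every coefficient at level $l$. The claim follows.

By Markov's inequality, for a large constant $C'$ the event

$$\sum_{l\ge m}Y_{l,Q}>C'\sum_{l\ge m}[u-v]_{l,r}$$

has probability at most $1/(e3^D)$. It depends only on the $\omega_y$ within sup-distance $\rho$ of $Q$. It is therefore independent of the events for all cubes not adjacent to $Q$. By (L), there is a realization of $\Psi$ for which none of these events occurs. For that realization, (W1) and (W2) give $|u-v|\le\delta$ on $X$, provided $C_0$ is large enough.

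*Step 2: the feature lives on the skeleton.* Transport both grids by $\Psi^{-1}$. Their cells now have diameter at most $r/2$. Write $a'=a+\delta$ and $b'=b-\delta$. In the transported grid $\mathcal G$, define two spaces of cellular $k$-cycles.

- $\mathcal Z$ consists of the cycles that are null-homologous in $\mathbb T$ and whose cells lie in $\{u\ge a'\}$.
- $\mathcal B$ is spanned by the boundaries of the $(k+1)$-cells $\sigma$ for which $\sigma^*$ meets $\{u\ge b'\}$.

The closed $D$-cells that meet $\{u\ge a'\}\ominus r$ lie in $\{u\ge a'\}$. Hence every class in $K(\{u\ge a'\}\ominus r)$ is homologous in $\{u\ge a'\}$ to an element of $\mathcal Z$. The cells defining $\mathcal B$ lie in $\{u\ge b'\}\oplus r$, so the elements of $\mathcal B$ bound there. Therefore

$$\beta_u^r(a',b')\le\dim\mathcal Z/(\mathcal Z\cap\mathcal B).$$

By Step 1, the cycles in $\mathcal Z$ lie in $\{v\ge a\}$. Let $Y$ be the union of the closed dual $(D-1-k)$-cells that miss $\{u\ge b'\}$. By Step 1 again, $v<b$ on $Y$. If $z\in\mathcal Z$ bounds in $\{v\ge b\}$, then it bounds in $\mathbb T\setminus Y$. By (T), this set retracts onto a subcomplex that contains the $k$-skeleton and whose $(k+1)$-cells are exactly those defining $\mathcal B$. So $z\in\mathcal B$. It follows that $\beta_v(a,b)\ge\dim\mathcal Z/(\mathcal Z\cap\mathcal B)$. ∎

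### 6.2. Upper bounds

**Proof of Theorem 5.** The variables $2^{lD}\psi_\lambda(X_i)$ are bounded by $C2^{lD}$ and have variance at most $F2^{lD}$. Apply Bernstein's inequality to each of the at most $n^D$ coefficients, and sum over levels using (W1). For large $C_1$, with probability at least $1-\alpha/2$,

$$\|\hat f_m-S_mf\|_\infty\le e_m\qquad\text{for all }m\le J.\tag{7}$$

Next suppose $n'\ge2$. Fix $(l,r,Q)$, and put $W=2^{-lD}V_{l,Q}$ and $d=(2^D-1)(2^lr)^D$. A block average, multiplied by $2^{-lD}$, is a U-statistic with mean $W$. Its kernel is the projection kernel of $d$ orthonormal functions. Since $f\le F$, its variance is at most $4FW/n'+4F^2d/n'^2$. By Chebyshev's inequality, with probability at least $3/4$ its error is at most

$$4\sqrt{FW/n'}+4F\sqrt d/n'\le W/2+12F\sqrt d/n'.$$

By Hoeffding's inequality, the median obeys the same bound except with probability $e^{-B/8}$. There are at most $(J+1)^2n^D$ triples. So with probability at least $1-\alpha/2$, for all of them,

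$$V_{l,Q}\le\bar V_{l,Q}\le3V_{l,Q}+4v_{l,r}.\tag{8}$$

Let $\mathcal A$ be the event that (7) holds and, if $n'\ge2$, that (8) holds. On $\mathcal A$ we have $[f]_{l,r}\le w_{l,r}$, by (3) and the choice $q=2$ in (2). The coefficients of $\hat f_m$ vanish at levels $l\ge m$. Theorem 3, with $u=\hat f_m$ and $v=f$, now shows that every term in (5) is at most $\beta_f(a,b)$. ∎

For dyadic $2^{-J}\le h\le r\le1$, put

$$E(h,r)=h^tr^{-(D-\kappa)/p}+(nh^D)^{-1/2}(h/r)^{\nu/2}.$$

**Lemma 9.** *Suppose $f\in\mathcal F$, $\|\nabla^Nf\|_\infty\le A$ and $E(h,r)\le1$. For large $n$, on $\mathcal A$,*

$$\hat\beta(a,b)\ge\beta_f^r(a+\delta,b-\delta)\quad\text{for all }a>b,\qquad\text{where }\delta=C\{Ar^N+E(h,r)\log n\}.$$

**Proof.** Write $E=E(h,r)$. Choose $2^{-m}=h$ if $\nu=0$, and $2^{-m}=r$ if $\nu>0$. In both cases $(2^{mD}/n)^{1/2}\le E\le1$, so $e_m\le CE\log n$. By (W1)–(W3), $\|f-S_mf\|_\infty\le CAr^N$.

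The first term in the definition of $w_{l,r}$ gives $\sum_{2^{-l}\le h}w_{l,r}\le CE$. If $\nu>0$, the levels with $h<2^{-l}\le r$ remain. For these, (8), (W3) and the identity $\nu=D/2-\kappa$ give

$$w_{l,r}\le CA(2^lr)^{\kappa/2}2^{-lN}+C(\log n)^{1/2}(2^{lD}/n)^{1/2}(2^lr)^{-\nu/2}.$$

The first term decreases geometrically in $l$, and the second increases geometrically. Their sums are at most $CAr^N$ and $CE\log n$. Thus $\delta_{m,r}+\|\hat f_m-f\|_\infty\le\delta$, and (1) completes the proof. ∎

**Proof of part 1 of Theorems 6, 7 and 8.** We work on $\mathcal A$, where $\hat\beta\le\beta_f$.

For Theorem 6, fix a dyadic $r$ such that $f$ varies by at most $\gamma/2$ over distance $r$, and take $2^m\asymp n^{1/(2t+D)}$. Then $\delta_{m,r}\to0$. By (7) and (W2), also $\|\hat f_m-f\|_\infty\to0$. Apply (1) and the first case of Lemma 2.

For Theorem 7, take $r\asymp\delta_n^{1/2}$ and $h\asymp\delta_n^{1/\tau}$. Since $\tau<2$, we have $2^{-J}\le h\le r$ for large $n$. Both terms of $E(h,r)$ are of order $\delta_n$, and $r^N\le C\delta_n$. Apply Lemma 9 and the second case of Lemma 2.

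For Theorem 8, note that $f\in\mathcal F$ for large $n$. Take $r\asymp1/\log n$ and $h\asymp n^{-1/(2t+D-\nu)}$. Then $A\le C\varepsilon$ and $E(h,r)\le C\varepsilon_n(\log n)^D$, so Lemma 9 holds with $\delta=o(\varepsilon)$. Since $r\to0$, the first case of Lemma 2, applied to $g$, finishes the proof. ∎

### 6.3. Erasing a feature

Call $\Sigma\subset\mathbb T$ a *barrier* if it is a finite union of translated coordinate subtori of codimension $\kappa$. For small $h$, mollification gives a smooth $\chi_h:\mathbb T\to[0,1]$ that equals $1$ on $\Sigma$, vanishes outside $\Sigma\oplus h$, and satisfies $\|\nabla^j\chi_h\|_\infty\le C_jh^{-j}$.

**Lemma 10.** *Let $g$ be smooth and $a>b$. There are a smooth function $w$, a barrier $\Sigma$ and $\rho>0$ with the following property. Let $\Psi$ be a homeomorphism of $\mathbb T$ that moves no point by more than $\rho$. Let $\chi:\mathbb T\to[0,1]$ be continuous and equal to $1$ on $\Psi^{-1}(\Sigma)$. Then $g_1=g+w\chi$ satisfies*

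$$\beta_{g_1}(a,b)=0,\qquad \min(g,b)\le g_1\le\max(g,a).$$

**Proof.** Choose a dyadic $\rho\le1/4$ such that $\{g\ge a\}\oplus4\rho\sqrt D\subset\{g\ge b\}$. Let $\Sigma$ be the $(D-\kappa)$-skeleton of a grid with mesh $\rho$, and put $a_0=(a+b)/2$. We take $w=\Theta(g)-g$ for a smooth function $\Theta$, so that $g_1$ lies between $g$ and $\Theta(g)$.

*Case $\kappa=k$.* Here $k\ge1$. Choose $\Theta(y)=y$ for $y\le b$, and $b\le\Theta(y)\le\min(y,a_0)$ for $y\ge b$. Then

$$\{g_1\ge b\}=\{g\ge b\},\qquad \{g_1\ge a\}\subset\{g\ge a\}\setminus\Psi^{-1}(\Sigma).$$

Let $z$ be a $k$-cycle in $\{g_1\ge a\}$. Then $\Psi(z)$ avoids $\Sigma$, so (T) deforms it into the dual $(k-1)$-skeleton. There it bounds within the union of the closed cells that it meets, since a $(k-1)$-dimensional complex has no $k$-dimensional homology. Applying $\Psi^{-1}$, we see that $z$ bounds within distance $4\rho\sqrt D$ of its support. Hence it bounds in $\{g_1\ge b\}$.

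*Case $\kappa=D-1-k$.* Now $\Sigma$ is the $(k+1)$-skeleton. Choose $\Theta(y)=y$ for $y\ge a_0$, and $\max(y,b)\le\Theta(y)\le a_0$ for $y\le a_0$. Then

$$\{g_1\ge a\}=\{g\ge a\},\qquad \{g_1\ge b\}\supset\{g\ge b\}\cup\Psi^{-1}(\Sigma).$$

Transport the grid by $\Psi^{-1}$. A class in $K(\{g\ge a\})$ is homologous in $\{g\ge b\}$ to a cellular cycle. This cycle is null-homologous in $\mathbb T$, so it bounds in the $(k+1)$-skeleton $\Psi^{-1}(\Sigma)$. ∎

**Proof of part 2 of Theorem 6.** We may assume $0<b<a\le\max f$. Otherwise $\beta_f(a,b)=0$, and the claim follows from honesty.

Apply Lemma 10 to $f$ at the levels $a-\gamma$ and $b+\gamma$, where $\gamma=(a-b)/4$. Take $\Psi=\mathrm{id}$ and, for a large integer $R$,

$$\chi=\frac1R\sum_{i=R+1}^{2R}\chi_{2^{-i}},\qquad u=w\chi,\qquad \tilde f=f+u-f\int u.$$

The support of $\chi_h$ has volume at most $Ch^\kappa$. Using (W3) with $j=0$ and $j=N$, and the assumption $\kappa/p\ge s$, we get

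$$2^{ls}|w\chi_h|_{l,p}\le C\min\{(2^lh)^s,(2^lh)^{s-N}\}.$$

The right side has a bounded sum over dyadic $h$. Hence $\|u\|_{s,p}\le C/R$, and also $\|u\|_1\to0$ as $R\to\infty$. For large $R$ we therefore have $\tilde f\in\mathcal F$ and, by (1), $\beta_{\tilde f}(a,b)=0$. Honesty gives $\mathbb P_{\tilde f}(\tilde\beta(a,b)\ge1)\le\alpha$. With $n$ fixed, the total variation distance between the two sample laws tends to zero as $R\to\infty$. ∎

### 6.4. Hiding a barrier

For the rates we need a barrier that remains undetectable at a much larger width. We bend it at random on every scale.

**Lemma 11.** *Fix a barrier $\Sigma$ and a smooth $w$, and let $h=2^{-M}$ with $M\to\infty$. There are a random homeomorphism $\Psi$, a random continuous $\chi:\mathbb T\to[0,1]$ equal to $1$ on $\Psi^{-1}(\Sigma)$, and a random smooth $G$ supported in the support of $w$, such that the following hold.*

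1. *Uniformly over realizations, $\|\Psi-\mathrm{id}\|_\infty\to0$ and $\|G-w\chi\|_\infty\to0$.*
2. *The support of $G$ has volume at most $Ch^\kappa$, and $\|\nabla^jG\|_\infty\le C(M^4/h)^j$ for $0\le j\le N$.*
3. *Let $G'$ be an independent copy of $G$. Let $\pi_1,\pi_2$ be deterministic measurable functions, bounded uniformly in $M$. If $\mu\ge0$ and $\mu h^{D-\nu}M^{2\kappa+1}\to0$, then*
$$\mathbb E\exp\Big\{\mu\Big(\int GG'\pi_1-\int G\pi_2\int G'\pi_2\Big)\Big\}\le1+o(1).$$

**Proof.** Put $\eta=M^{-2}$. With independent fields $\Phi_\rho$, define

$$\Psi_0=\mathrm{id}+\eta\sum_{l=2}^{M-1}\Phi_{2^{-l}},\qquad \Psi=\Psi_0+\eta\Phi_h,\qquad \chi=\chi_{\eta^2h}\circ\Psi.$$

Let $\mathcal C$ be the $\sigma$-field generated by the coefficients in $\Psi_0$, and put

$$G=w\,\{\chi-\mathbb E(\chi\mid\mathcal C)\}.$$

By (R1), both maps differ from the identity by fields with sup norm $O(\eta)$ and Lipschitz constant $O(1/M)$. They are therefore homeomorphisms for large $M$.

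If $Z$ is uniform on a cube of side $2\rho\le1$, then

$$\mathbb P(\operatorname{dist}(Z,\Sigma)\le x)\le C(x/\rho)^\kappa.\tag{9}$$

Applying (R2) and (9) to $\eta\Phi_h$ gives $\mathbb E(\chi\mid\mathcal C)\le C\eta^\kappa$. This proves part 1.

Both $\chi$ and its conditional mean vanish outside the $\mathcal C$-measurable set

$$W=\{x:\operatorname{dist}(\Psi_0(x),\Sigma)\le h\},$$

which has volume at most $Ch^\kappa$. The chain rule and (R1) give the derivative bounds. This proves part 2.

For part 3, let primes denote the independent copy. Let $H$ be the number of dyadic cubes of side $h$ that meet $W\cap W'$.

*Step 1: averaging over the finest scale.* Given $\mathcal C$ and $\mathcal C'$, the integrals $\int_QGG'\pi_1$ over the dyadic cubes of side $h$ have mean zero and are bounded by $Ch^D$. At most $H$ of them can be nonzero. Each depends only on the coefficients of $\Phi_h$ and $\Phi_h'$ at the corners of $Q$. Sorting the cubes by the parity of their indices gives $2^D$ classes, each consisting of independent variables. Hölder's inequality and Hoeffding's lemma yield

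$$\mathbb E\exp\Big(2\mu\int GG'\pi_1\Big)\le\mathbb E\exp(C\mu^2h^{2D}H).\tag{10}$$

The same argument shows that $I=\int G\pi_2$ satisfies $\mathbb Ee^{xI}\le\exp(Cx^2h^D)$ for all real $x$. Apply this conditionally on $I'$, and then use $e^{xI'^2}=\mathbb E_Ze^{\sqrt{2x}\,ZI'}$ for $x\ge0$ and a standard normal $Z$. This gives

$$\mathbb Ee^{-2\mu II'}\le\mathbb E\exp(C\mu^2h^DI'^2)\le(1-C\mu^2h^{2D})^{-1/2}\to1.\tag{11}$$

*Step 2: the overlap.* If a cube meets $W$, then its lowest corner $y$ satisfies $\operatorname{dist}(\Psi_0(y),\Sigma)\le Ch$. Call this event $E_y$.

Let $y_1,\dots,y_q$ be points of $h\mathbb Z^D/\mathbb Z^D$, with repetitions allowed. Let $d_i$ be the sup-distance from $y_i$ to $\{y_1,\dots,y_{i-1}\}$, with $d_1=1/2$. We claim that

$$\mathbb P\Big(\bigcap_{i\le q}E_{y_i}\Big)\le\prod_{i\le q}C\Big(\frac{h}{\eta\max(d_i,h)}\Big)^\kappa.\tag{12}$$

If $d_q<8h$, the last factor can be taken to be at least $1$. Otherwise choose $l$ with $d_q/4<2^{-l}\le d_q/2$, so that $2\le l\le M-1$. The coefficient of $\Phi_{2^{-l}}$ singled out by (R2) at $y_q$ does not affect any earlier point. Condition on all the other coefficients and apply (9). This gives the last factor, and induction gives (12).

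The two copies are independent, so the square of (12) bounds the probability that both satisfy all $q$ events. Moreover,

$$\sum_{y\in h\mathbb Z^D/\mathbb Z^D}\Big(\frac h{\max(|y|_\infty,h)}\Big)^{2\kappa}\le CMh^{-(D-2\kappa)_+}=CMh^{-2\nu}.$$

Sum over $y_q,y_{q-1},\dots,y_1$ in that order. When summing over $y_i$, bound the term for the nearest earlier point by the sum of the terms for all earlier points. This costs a factor of at most $i$. We obtain

$$\mathbb EH^q\le q!\,\Gamma^q,\qquad \Gamma=CM^{4\kappa+1}h^{-2\nu}.$$

The right side of (10) is therefore at most $(1-C\mu^2h^{2D}\Gamma)^{-1}$, which tends to $1$. Combining this with (11) by the Cauchy–Schwarz inequality proves part 3. ∎

We use this construction either on the whole torus or in a small chart. In the first case, let $z$ be the identity and $r=1$. In the second, let $z=y/r$, where $y$ is a fixed smooth chart centered at a point and $r\to0$. In that case we take $w$ to be supported in $(-\frac12,\frac12)^D$, which we identify with a subset of $\mathbb T$, and we extend functions of $z$ by zero.

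**Lemma 12.** *Let $f=f_n$ be continuous densities for which $\min f$, $F-\max f$ and $L-\|f\|_{s,p}$ are bounded below by a positive constant. Let $\varepsilon\to0$ and $M\to\infty$, and put $\bar h=r2^{-M}$. Suppose that*

$$\varepsilon\,\bar h^{-t}r^{(D-\kappa)/p}M^{4s}\to0,\qquad n\varepsilon^2\,\bar h^{D-\nu}r^\nu M^{2\kappa+1}\to0.\tag{13}$$

*Put $u=\varepsilon\,G\circ z$ and $\tilde f=f+u-f\int u$. For large $n$, every realization of $\tilde f$ lies in $\mathcal F$, and uniformly over realizations*

$$\|\tilde f-f-\varepsilon(w\chi)\circ z\|_\infty=o(\varepsilon).$$

*The total variation distance between the law of a sample from $f$ and the mixture of the laws of samples from $\tilde f$ tends to zero.*

**Proof.** Write $h=2^{-M}$. By part 2 of Lemma 11, $u$ is supported on a set of volume at most $Cr^Dh^\kappa$, and $\|\nabla^ju\|_\infty\le C\varepsilon(M^4/\bar h)^j$. Thus $\int u=o(\varepsilon)$. By (W3) with $j=0$ and $j=N$,

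$$\|u\|_{s,p}\le C\varepsilon(r^Dh^\kappa)^{1/p}(M^4/\bar h)^s=C\varepsilon\,\bar h^{-t}r^{(D-\kappa)/p}M^{4s}\to0.$$

Together with part 1 of Lemma 11, this proves the first two claims.

The second moment of the likelihood ratio of the mixture is

$$\mathbb E\Big(\int\frac{\tilde f\tilde f'}f\Big)^n=\mathbb E\Big(1+\int\frac{uu'}f-\int u\int u'\Big)^n\le\mathbb E\exp\Big\{n\Big(\int\frac{uu'}f-\int u\int u'\Big)\Big\}.$$

In the variable $z$, the last expression has the form in part 3 of Lemma 11, with $\mu=n\varepsilon^2r^D$. By (13) it is at most $1+o(1)$. So the $\chi^2$ divergence tends to zero, and with it the total variation distance. ∎

We will use the following consequence. Suppose every realization of $\tilde f$ has $\beta_{\tilde f}(a_n,b_n)<j$. By honesty, the event $\{\tilde\beta(a_n,b_n)\ge j\}$ has probability at most $\alpha$ under the mixture. Hence

$$\mathbb P_f\big(\tilde\beta(a_n,b_n)\ge j\big)\le\alpha+o(1).\tag{14}$$

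**Proof of part 2 of Theorem 8.** Take $w$ and $\Sigma$ from Lemma 10 for $g$ at the levels $a-\gamma$ and $b+\gamma$, where $\gamma=(a-b)/4$. Apply Lemma 12 with $r=1$ and $\bar h\asymp n^{-1/(2t+D-\nu)}$. The two quantities in (13) are $O((\log n)^{4s-c})$ and $O((\log n)^{2\kappa+1-2c})$, so both tend to zero.

For large $n$, the density $\tilde f$ is uniformly within $\gamma\varepsilon$ of $1+\varepsilon(g+w\chi)$. By Lemma 10 and (1), $\beta_{\tilde f}(1+\varepsilon a,1+\varepsilon b)=0$. Now apply (14) with $j=1$. ∎

**Proof of part 2 of Theorem 7.** We use elementary Morse theory [Milnor (1963), Sections 2–3]. For all small $x>0$, the number $\beta_f(v_1-x,v_0+x)$ has a constant value $j\ge1$. Fix $\gamma>0$ so that the intervals $[v_i-\gamma,v_i+\gamma]$ contain no other critical values. Exactly one feature is born at $v_1$, and exactly one dies at $v_0$. So for small $x>0$,

$$\beta_f(v_1+\gamma,v_0+x)=\beta_f(v_1-x,v_0-\gamma)=j-1.\tag{15}$$

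If $\kappa=k$, we work at the critical point with value $v=v_1$. Otherwise we work at the one with value $v=v_0$. Take a Morse chart $y=(y',y'')$ there, and put $r=20\sqrt\varepsilon$ and $z=y/r$. Then

$$f=v+400\,\varepsilon\,(|z'|^2-|z''|^2),$$

where $z'$ has dimension $k$ at $v_1$ and dimension $k+1$ at $v_0$. Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $|z|\le1/4$ and supported in $|z|<1/3$.

Apply Lemma 12 with $\bar h\asymp\delta_n^{1/\tau}$ and with $w$ and $\Sigma$ as specified below. Since $\tau<2$, we have $M\asymp\log n$. The two quantities in (13) are again $O((\log n)^{4s-c})$ and $O((\log n)^{2\kappa+1-2c})$. Put $f_1=f+\varepsilon(w\chi)\circ z$. We will show that

$$\beta_{f_1}(v_1-2\varepsilon,v_0+2\varepsilon)\le j-1.\tag{16}$$

By (1), this implies $\beta_{\tilde f}(v_1-\varepsilon,v_0+\varepsilon)\le j-1$, and (14) then proves the theorem. Note that $f_1$ differs from $f$ only where both are within $O(\varepsilon)$ of $v$.

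*Delaying the birth ($\kappa=k$).* Take $\Sigma=\{z'=0\}$ and $w=-4\zeta$. Define $\tilde\Psi=\mathrm{id}+\zeta\,(\Psi-\mathrm{id})$ in the coordinates $z$, and extend it by the identity. The straight-line homotopy from the identity to $\tilde\Psi$ changes $f$ by $o(\varepsilon)$.

We claim that $\tilde\Psi$ sends no point of $\{f_1\ge v_1-2\varepsilon\}$ to the disc $\{y'=0\}$. Indeed, a point sent to this disc has $|z'|=o(1)$. If $|z|\le1/4$, then $\chi=1$ at the point, so $f_1\le v_1-4\varepsilon+o(\varepsilon)$. If $|z|>1/4$, then $f_1\le f\le v_1-25\varepsilon+o(\varepsilon)$.

Consider the upward flow of a gradient-like field that is standard in the chart. It carries every compact subset of $\{f\ge v_1-3\varepsilon\}$ that misses the disc into $\{f\ge v_1+\gamma\}$. So every cycle in $\{f_1\ge v_1-2\varepsilon\}$ is homologous, within $\{f\ge v_1-3\varepsilon\}$, to a cycle in $\{f\ge v_1+\gamma\}$. Since $\{f_1\ge v_0+2\varepsilon\}=\{f\ge v_0+2\varepsilon\}$, (15) gives (16).

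*Advancing the death ($\kappa=D-1-k$).* Take $\Sigma=\{z''=0\}$ and $w=4\zeta$. Let $\Delta$ be the disc $\{z''=0,\ |z'|\le1/5\}$. The kernel of

$$H_k(\{f\ge v_0+2\varepsilon\})\to H_k(\{f\ge v_0-\gamma\})$$

is spanned by $\partial\Delta$, which lies at level $v_0+16\varepsilon$.

On $\Psi^{-1}(\Delta)$ we have $\chi=\zeta=1$ and $|z''|=o(1)$, so $f_1\ge v_0+3\varepsilon$ there. The boundary of this disc is homotopic to $\partial\Delta$ within $\{f\ge v_0+2\varepsilon\}$. Since $f_1\ge f$, it follows that $\partial\Delta$ bounds in $\{f_1\ge v_0+2\varepsilon\}$.

Finally, $\{f_1\ge v_1-2\varepsilon\}=\{f\ge v_1-2\varepsilon\}$. Every class of this set that dies in $\{f\ge v_0-\gamma\}$ therefore dies in $\{f_1\ge v_0+2\varepsilon\}$. Again (15) gives (16). ∎

## 7. Conclusion

We have found the regularity at which topological features of a density can be certified, and the optimal exponents for power and for confidence limits. Both are governed by the dimension of the cycles that witness a feature. A uniform band attains these exponents only over Hölder classes with $D\ne2k+1$.

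Several questions remain.

1. The upper and lower bounds differ by powers of $\log n$. The exact logarithmic factors are unknown.
2. The method needs the class parameters $(s,p,L,F)$, and Theorem 6 shows that some such assumption is unavoidable. Its constants are conservative, and we have not tested it numerically. A bootstrap calibration would be useful.
3. We use one margin for births and deaths. The proofs suggest that births are governed by $k$ and deaths by $D-1-k$, so one of the two limits should usually be tighter.
4. When $D=2k+1$, the gain from $\nu$ is proved for smooth densities. We do not know the minimax rate over rough alternatives in that case.
5. It would be interesting to have a similar theory for the distance function to the support.
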